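\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Special $\Omega$-surfaces of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which polynomial conserved quantities an umbilic-free $\Omega$-surface can have. They form a free module of rank at most two, and every choice of rank, degrees and Gram matrix that satisfies an explicit condition on leading terms occurs. We characterise the special $\Omega$-surfaces of each type and obtain a classical description of the class of type 1 surfaces left open by Burstall, Hertrich-Jeromin, Pember and Rossman. We also compute the exact effect of a Darboux transformation, and prove that every real analytic $\Omega$-surface is locally a limit of special ones.
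\end{abstract}

\maketitle

\section{Introduction}
The $\Omega$- and $\Omega_0$-surfaces of Demoulin~\cite{D} are the deformable surfaces of Lie sphere geometry~\cite{B,MN}. Each of them carries a pencil of flat metric connections $d+t\eta$, see~\cite{Cl,P}. A family $p(t)$ of parallel sections that is polynomial in $t$ is called a polynomial conserved quantity, and an $\Omega$-surface with such a quantity of degree $d$ is called special of type $d$. The model for this notion is the theory of special isothermic surfaces in~\cite{BS}.

In~\cite{BHPR}, Burstall, Hertrich-Jeromin, Pember and Rossman sort the surfaces of type 1 by the norm
\[ (p(t),p(t))=g_0+t\,g_\infty .\]
They obtain isothermic surfaces if $g_0\ne0=g_\infty$, Guichard surfaces if $g_0g_\infty\neq0$, and $L$-isothermic surfaces if $g_0=g_\infty=0$. They characterise non-tubular linear Weingarten surfaces by a pair of linear conserved quantities. They also ask for a classical interpretation of the remaining case $g_0=0\neq g_\infty$, for which we use the name $L$-Guichard (cf.~\cite{BCHPR}). In higher degree, Eisenhart's special $\Omega$-surfaces have quadratic conserved quantities~\cite{Pth}, and a Darboux transformation raises the type by at most one~\cite{BHPR}. To our knowledge it has not been determined which degrees and norms occur.

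In this paper we carry out the classification in all degrees. The conserved quantities of an $\Omega$-surface form a free $\R[t]$-module of rank $k\le2$. If $d_i$ are the degrees of a suitable basis, then its Gram matrix satisfies $\deg g_{ij}\le d_i+d_j-1$, and for $k=2$ the coefficients of $t^{d_i+d_j-1}$ form an invertible matrix. Our main result, Theorem~\ref{thm:main}, is that there is no other restriction: any such data describe the full module of some $\Omega$-surface. The analytic surfaces with $k$ prescribed quantities depend on $6-2k$ functions of one variable, whatever the degrees. For $k=0$ this is the count of Musso and Nicolodi~\cite{MN}. It follows that for each $d\ge2$ there are surfaces of type $d$ that cannot be reached from lower types by Darboux and Calapso transformations.

We characterise type $d$ by a single scalar equation (Theorem~\ref{thm:scalar}) and by a linear relation between parallel sections (Theorem~\ref{thm:pencil}). For $d=1$ the scalar equation covers all four cases at once and answers the question above (Theorem~\ref{thm:LG}). Theorem~\ref{thm:darboux} gives all conserved quantities of a Darboux transform. Finally, Theorem~\ref{thm:dense} shows that every analytic $\Omega$-surface is approximated, on a fixed neighbourhood of any point, by special surfaces of type $d$ with error $O(2^{-d})$. Likewise, analytic isothermic surfaces are locally limits of special isothermic surfaces. An analogous density statement at the level of jets, for finite-gap solutions of equations of KdV type, is the subject of~\cite{QS}.

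\section{Preliminaries}
We use the notation of~\cite{BHPR}. In particular $\mathcal L$ is the lightcone of $\R^{4,2}$ and $(a\wedge b)c=(a,c)b-(b,c)a$. Our results are local. Throughout, $\Sigma$ is an open coordinate rectangle about the origin of the $(u,v)$-plane, and all Legendre maps are umbilic-free with curvature line coordinates $(u,v)$.

\subsection{Legendre maps}
Let $f=s_1\oplus s_2$ be a Legendre map, where the curvature spheres $s_1$ and $s_2$ belong to $\partial_u$ and $\partial_v$. We work in the frame of Blaschke and Ferapontov~\cite{B,F}. Choose lifts $\sigma_i\in\Gamma s_i$ for which $e_1:=\sigma_{1,v}$ and $e_2:=\sigma_{2,u}$ have unit length, and functions $A,B$ for which
\[\check\sigma_1:=e_{1,v}+A\sigma_1\quad\text{and}\quad\check\sigma_2:=e_{2,u}+B\sigma_2\]
are null. The triples $(\sigma_i,e_i,\check\sigma_i)$ span the orthogonal summands of the Lie cyclide splitting. The only non-zero inner products are $(e_i,e_i)=1$ and $(\sigma_i,\check\sigma_i)=-1$.

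Differentiating $(e_i,e_i)=1$ shows that $\sigma_{1,u}=\beta\sigma_2$ and $\sigma_{2,v}=\gamma\sigma_1$ for some functions $\beta,\gamma$. With $C:=\beta_{vv}+A\beta$ and $D:=\gamma_{uu}+B\gamma$, further differentiation gives
\begin{equation}\label{eq:frame}
\begin{aligned}
d\sigma_1&=\beta\sigma_2\,du+e_1\,dv,\\
de_1&=(\beta\gamma\sigma_1+\beta_v\sigma_2)\,du+(\check\sigma_1-A\sigma_1)\,dv,\\
d\check\sigma_1&=(\beta\gamma e_1+C\sigma_2)\,du+(\gamma_ue_2-Ae_1-D\sigma_2-\gamma\check\sigma_2)\,dv,
\end{aligned}
\end{equation}
and the three equations obtained by exchanging $(1,u,\beta,A,C)$ with $(2,v,\gamma,B,D)$. The compatibility conditions are
\begin{equation}\label{eq:GC}
A_u=-2\beta_v\gamma-\beta\gamma_v,\quad B_v=-2\gamma_u\beta-\gamma\beta_u,\quad C_v+D_u+A\beta_v+B\gamma_u=0.
\end{equation}
Indeed, the first two say that the curvature of the system annihilates $f^\perp$. It is then a multiple of $\sigma_1\wedge\sigma_2$, which vanishes exactly when the third holds. So a solution of~\eqref{eq:GC} and a frame at the origin determine a Legendre map. It is a channel surface if $\beta\equiv0$ or $\gamma\equiv0$, and a Dupin cyclide if both hold.

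\subsection{Lie applicable surfaces}
For $\delta\in\{0,\pm1\}$, put
\[\eta:=(\beta\,\sigma_1\wedge\sigma_2+\delta\,\sigma_2\wedge e_2)\,du+(\delta\gamma\,\sigma_1\wedge\sigma_2-\sigma_1\wedge e_1)\,dv\]
and $\nabla^t:=d+t\eta$. Since $[\eta\wedge\eta]=0$, the curvature of $\nabla^t$ is
\begin{equation}\label{eq:curv}
t\,d\eta=2t(\delta\gamma_u-\beta_v)\,\sigma_1\wedge\sigma_2\;du\wedge dv.
\end{equation}
If $\beta_v=\delta\gamma_u$, then $f$ is Lie applicable with middle potential $\eta$ and quadratic differential $dv^2-\delta\,du^2$. It is an $\Omega$-surface if $\delta=\pm1$ and an $\Omega_0$-surface if $\delta=0$. By~\cite[\S2.3]{BHPR}, where $\delta$ is written $\epsilon^2$, every middle potential whose quadratic differential has constant signature is $\pm\eta$ in suitable local coordinates. The sign is absorbed by $t\mapsto-t$. We regard the potential as part of the data of a Lie applicable surface.

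\subsection{Parallel sections}
Define the \emph{components} of a section $p$ at parameter $t$ by
\begin{align*}
a&=(p,\sigma_1),& x&=(p,e_1),& X&=(p,\check\sigma_1)+ta,\\
b&=(p,\sigma_2),& y&=(p,e_2),& Y&=(p,\check\sigma_2)-\delta tb,
\end{align*}
and write $\psi=(a,b)^T$. Then
\begin{gather}
p=t(a\sigma_1-\delta b\sigma_2)-X\sigma_1-Y\sigma_2+xe_1+ye_2-a\check\sigma_1-b\check\sigma_2,\label{eq:p}\\
(p,p)=x^2+y^2-2aX-2bY+2t(a^2-\delta b^2).\label{eq:norm}
\end{gather}
The next lemma does not require $\eta$ to be closed.

\begin{lemma}\label{lem:par}
A section $p$ is $\nabla^t$-parallel if and only if
\begin{gather}
a_u=\beta b,\qquad b_v=\gamma a,\label{eq:dirac}\\
x=a_v,\qquad y=b_u,\qquad X=x_v+Aa,\qquad Y=y_u+Bb,\label{eq:jet}\\
\begin{aligned}
x_u&=\beta\gamma a+\beta_vb,& X_u&=\beta\gamma x+Cb,\\
y_v&=\beta\gamma b+\gamma_ua,& Y_v&=\beta\gamma y+Da,
\end{aligned}\label{eq:auto}\\
\begin{aligned}
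X_v&=\gamma_uy-Ax-\gamma Y-Db+2t(x-\delta\gamma b),\\
Y_u&=\beta_vx-By-\beta X-Ca+2t(\beta a-\delta y).
\end{aligned}\label{eq:spec}
\end{gather}
Moreover, \eqref{eq:dirac} and~\eqref{eq:jet} alone imply~\eqref{eq:auto}, and then $\nabla^tp=\varepsilon_2\sigma_2\,du+\varepsilon_1\sigma_1\,dv$ for some functions $\varepsilon_i$.
\end{lemma}
\begin{proof}
The connection $\nabla^t$ acts on the frame by~\eqref{eq:frame} with $(A,B,C,D)$ replaced by $(A-t,\,B+\delta t,\,C-t\beta,\,D+\delta t\gamma)$. The twelve equations express the vanishing of $(\nabla^tp,\phi)=d(p,\phi)-(p,\nabla^t\phi)$ for the six frame vectors $\phi$. Differentiating the first equation of~\eqref{eq:dirac} twice in $v$ and the second twice in $u$, and using~\eqref{eq:GC}, gives~\eqref{eq:auto}. After that only $(\nabla^t_vp,\check\sigma_1)$ and $(\nabla^t_up,\check\sigma_2)$ can be non-zero.
\end{proof}

\section{Polynomial conserved quantities}
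Let $f$ be Lie applicable and let $\cP$ be the $\R[t]$-module of polynomials $p(t)$ with $\nabla^tp(t)=0$ for all $t$. Inner products of elements of $\cP$ have constant coefficients. By~\eqref{eq:jet}, an element of $\cP$ is determined by $\psi$, and no component has larger degree than $\psi$.

If $\psi$ has degree $d-1$, we let a subscript $j$ on a component denote its coefficient of $t^{d-1-j}$. Thus $\psi_0=(a_0,b_0)^T$ is the leading coefficient. The top terms of~\eqref{eq:spec} read
\begin{equation}\label{eq:top}
x_0=\delta\gamma b_0,\qquad \delta y_0=\beta a_0.
\end{equation}

\begin{proposition}
An $\Omega_0$-surface with a non-zero polynomial conserved quantity is a channel surface.
\end{proposition}
\begin{proof}
Otherwise restrict to a rectangle on which $\beta$ has no zeros. The quantity remains non-zero there, being parallel. Now~\eqref{eq:top} gives $a_0=0$, and then~\eqref{eq:dirac} gives $b_0=0$, a contradiction.
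\end{proof}

From now on $\delta=\pm1$. By~\eqref{eq:p}, if $\psi$ has degree $d-1$ then $p$ has degree $d$, with leading coefficient $a_0\sigma_1-\delta b_0\sigma_2\in\Gamma f$. By~\eqref{eq:dirac} and~\eqref{eq:top},
\begin{equation}\label{eq:lead}
da_0=(\beta\,du+\delta\gamma\,dv)\,b_0,\qquad db_0=\delta(\beta\,du+\delta\gamma\,dv)\,a_0.
\end{equation}
Hence $\psi_0$ has no zeros and is determined by its value $\ell(p)\in\R^2$ at the origin.

\subsection{The module of conserved quantities}
Call a basis $(p^i)$ of $\cP$ \emph{reduced} if the vectors $\ell(p^i)$ are linearly independent.

\begin{definition}
An admissible datum consists of a rank $k\in\{0,1,2\}$, degrees $1\le d_1\le\dots\le d_k$, and a symmetric $k\times k$ matrix $g$ over $\R[t]$ with $\deg g_{ij}\le d_i+d_j-1$. If $k=2$, we also require the matrix $g_\infty$ of coefficients of $t^{d_i+d_j-1}$ in $g_{ij}$ to be invertible.
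\end{definition}

\begin{proposition}\label{prop:module}
The module $\cP$ of an $\Omega$-surface has a reduced basis. The rank, degrees and Gram matrix of any reduced basis form an admissible datum, and the degrees do not depend on the basis.
\end{proposition}
\begin{proof}
We compare leading terms, as in~\cite[\S2]{BS}. If $\cP\ne0$, let $p^1\neq0$ have least degree. If some $\ell(p)$ is independent of $\ell(p^1)$, let $p^2$ have least degree among such $p$. For any $p\in\cP$ of degree $d$, the vector $\ell(p)$ is then a combination of those $\ell(p^i)$ with $d_i\le d$. Subtracting the same combination of the $t^{d-d_i}p^i$ lowers the degree of $p$. So the $p^i$ generate $\cP$.

Independence of the $\ell(p^i)$ gives $\deg\sum h_ip^i=\max(\deg h_i+d_i)$ for $h_i\in\R[t]$. Hence the $p^i$ form a basis, and the elements of degree at most $d$ form a space of dimension $\sum\max(0,d-d_i+1)$. This determines the $d_i$. Finally, polarising~\eqref{eq:norm} bounds $\deg g_{ij}$ and gives
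\[(g_\infty)_{ij}=2\,\ell(p^i)^T\Delta\,\ell(p^j),\qquad\Delta:=\diag(1,-\delta).\qedhere\]
\end{proof}

We call $k$ and the $d_i$ the \emph{rank} and the \emph{degrees} of $f$. Thus $f$ is special of type $d$ precisely when $k\ge1$ and $d_1\le d$. By~\cite[\S6.1]{BHPR}, non-tubular linear Weingarten surfaces have degrees $(1,1)$. The hypothesis made there that $g_\infty$ be non-degenerate is therefore automatic.

\subsection{Characterisations of type $d$}
The first characterisation does not presuppose that $f$ is an $\Omega$-surface. The idea of deducing parallelism from constancy of the norm is used in~\cite[\S2]{BS} for isothermic surfaces of type 2.

\begin{theorem}\label{thm:scalar}
Let $f$ be a Legendre map. Let $(a,b)$ be a solution of~\eqref{eq:dirac} that is polynomial of degree $d-1$ in $t$, and suppose that neither polynomial vanishes on an open subset of $\Sigma$. Then $f$ is an $\Omega$-surface with potential $\eta$ and a conserved quantity $p$ with components $a,b$ if and only if
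\begin{equation}\label{eq:scalar}
a_v^2+b_u^2-2a\bigl(a_{vv}+(A-t)a\bigr)-2b\bigl(b_{uu}+(B+\delta t)b\bigr)
\end{equation}
has constant coefficients. In that case $p$ has degree $d$ and norm~\eqref{eq:scalar}.
\end{theorem}
\begin{proof}
Define $p$ by~\eqref{eq:jet} and~\eqref{eq:p}, so that~\eqref{eq:scalar} is $(p,p)$. By Lemma~\ref{lem:par},
\[d(p,p)=2(\varepsilon_2b\,du+\varepsilon_1a\,dv).\]
Hence $(p,p)$ is constant if and only if $\nabla^tp=0$. In that case the curvature~\eqref{eq:curv} annihilates $p$. Since $(\sigma_1\wedge\sigma_2)p=a\sigma_2-b\sigma_1$, it follows that $\beta_v=\delta\gamma_u$.
\end{proof}

The hypothesis on $a$ and $b$ holds for every non-zero conserved quantity unless $f$ contains a piece of a Dupin cyclide. Indeed, if $a_0$ or $b_0$ vanishes on an open set, then $\beta=\gamma=0$ there by~\eqref{eq:lead}.

The second characterisation involves only finitely many connections of the pencil. For $d=1$ and $m_0=0$, compare~\cite[\S5.5]{BHPR}.

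\begin{theorem}\label{thm:pencil}
Fix distinct real numbers $m_0,\dots,m_d$. An $\Omega$-surface $f$ is special of type $d$ if and only if there are $\nabla^{m_j}$-parallel sections $\phi_j$, not all zero, with $\sum_j\phi_j\in\Gamma f^\perp$.
\end{theorem}
\begin{proof}
If $p\in\cP$ has degree $d$, put $\phi_j=p(m_j)/\prod_{i\ne j}(m_j-m_i)$. By Lagrange interpolation, $\sum\phi_j$ is the leading coefficient of $p$, a non-zero section of $f$.

For the converse we use an argument from Kronecker's theory of pencils~\cite[Ch.~XII]{G}. Suppose that exactly $n+1$ of the $\phi_j$ are non-zero. Their components $\psi$ are non-zero and have sum zero, so they span a space $V$ of solutions of~\eqref{eq:dirac} with $1\le\dim V\le n$. After substituting~\eqref{eq:jet}, the equations~\eqref{eq:spec} take the form $(\mathcal A-t\mathcal B)\psi=0$, for linear maps $\mathcal A,\mathcal B$ from $V$ to a finite-dimensional space of functions. This pencil has a kernel for $n+1$ values of $t$, so its minors of size $\dim V$ vanish identically. Cramer's rule now gives a non-zero solution $\psi(t)\in V[t]$ of degree less than $\dim V\le d$. By Lemma~\ref{lem:par} it defines a conserved quantity of degree at most $d$.
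\end{proof}

\section{Transformations of polynomial conserved quantities}\label{sec:trafo}
A Calapso transformation identifies the modules of the two surfaces, preserving degrees and translating $t$ in the Gram matrix~\cite[\S4.1]{BHPR}. It remains to treat Darboux transformations.

Let $\hat f$ be an umbilic-free Darboux transform of the $\Omega$-surface $f$ with parameter $m\ne0$, and put $\theta:=1-t/m$. We need the following facts from~\cite[\S4]{P}, see also~\cite[\S2.4]{BHPR}. The map $\hat f$ is an $\Omega$-surface. There are nowhere orthogonal line bundles $s\le f$ and $\hat s\le\hat f$, with $\hat s$ parallel for $\nabla^m$. The middle pencil of $\hat f$ is $\Gamma_t\cdot\nabla^t$, where $\Gamma_t$ acts as $\theta$ on $\hat s$, as $\theta^{-1}$ on $s$, and as $1$ on $(s\oplus\hat s)^\perp$.

This gauge transformation is used in~\cite{BS,BHPR} to produce conserved quantities of $\hat f$. We show that it produces all of them. A dot denotes $\partial_t$.

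\begin{theorem}\label{thm:darboux}
The map $p\mapsto\hat p:=\theta^{-1}\Gamma_t\,p$ is an isomorphism from
\[\cP':=\{p\in\cP:\ p(m)\in\Gamma\hat s,\ \dot p(m)\in\Gamma\hat s^\perp\}\]
onto the module $\hat\cP$ of $\hat f$. It lowers degrees by exactly one, preserves $p(0)$ and divides inner products by $\theta^2$. In particular, $f$ and $\hat f$ have the same rank.
\end{theorem}
\begin{proof}
With respect to the splitting $s\oplus(s\oplus\hat s)^\perp\oplus\hat s$, the map and its inverse are
\[\hat p=\theta^{-2}[p]_s+\theta^{-1}[p]_\perp+[p]_{\hat s},\qquad p=\theta^2[\hat p]_s+\theta[\hat p]_\perp+[\hat p]_{\hat s}.\]
The second formula sends $\hat\cP$ into $\cP$, and the first yields a polynomial exactly when $p\in\cP'$. The leading coefficient of $p$ lies in $f\le s^\perp$, so $\deg[p]_{\hat s}<\deg p$ and hence $\deg\hat p\le\deg p-1$. In the same way $\deg[\hat p]_s<\deg\hat p$, so $\deg p\le\deg\hat p+1$. The remaining claims hold because $\Gamma_t$ is orthogonal, $\Gamma_0=1$ and $\theta^2\cP\subset\cP'$.
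\end{proof}

\begin{corollary}\label{cor:rankone}
Suppose that $\cP$ is generated by a single $p$ of degree $d$ and norm $g$. Then $\hat\cP$ has a generator of
\begin{enumerate}
\item degree $d+1$ and norm $\theta^2g$, if $p(m)\not\perp\hat s$;
\item degree $d-1$ and norm $\theta^{-2}g$, if $p(m)\in\Gamma\hat s$ and $\dot g(m)=0$;
\item degree $d$ and norm $g$, in all other cases.
\end{enumerate}
\end{corollary}
\begin{proof}
The module $\cP'$ is generated by the first of $p,\theta p,\theta^2p$ that it contains. Since $p$ is a generator, $p(m)\ne0$. So $p\in\cP'$ exactly in case (2), while $\theta p\in\cP'$ exactly when $p(m)\perp\hat s$.
\end{proof}

Now suppose that $f$ has degrees $(1,1)$, and let $P$ be its space of linear conserved quantities. The B\"acklund-type transformations of linear Weingarten surfaces in~\cite[\S6.2]{BHPR} are those with $\hat s\perp P(m)$. Apart from complementary surfaces, no other Darboux transform retains two linear conserved quantities:

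\begin{corollary}
If $\hat s\perp P(m)$ or $\hat s\le P(m)$, then $\hat f$ has degrees $(1,1)$. Otherwise it has degrees $(1,2)$.
\end{corollary}
\begin{proof}
If $\hat s\perp P(m)$, then $\theta P\subset\cP'$. Otherwise choose a basis $p,q$ of $P$ with $p(m)\perp\hat s$ and $q(m)\not\perp\hat s$. If $\hat s\le P(m)$, then $\hat s=\langle p(m)\rangle$, and $\cP'$ contains $\theta p$ and $p+c\,\theta q$ for a suitable constant $c$. In both cases $\cP'$ has two independent elements of degree at most 2, so $\hat f$ has degrees $(1,1)$. In the remaining case every element of $\cP'$ vanishes at $m$, and $\cP'$ is generated by $\theta p$ and $\theta^2q$.
\end{proof}

\section{Type 1 special $\Omega$-surfaces}
\subsection{Calapso's equation}
Let $f$ be a Legendre map and let $\fq\in\R^{4,2}$ be nowhere orthogonal to a curvature sphere. For a linear conserved quantity with $p(0)=\fq$, the components $a,b$ do not depend on $t$, so $a=(\fq,\sigma_1)$ and $b=(\fq,\sigma_2)$. Since $\fq$ is $\nabla^0$-parallel, these functions always solve~\eqref{eq:dirac}, and~\eqref{eq:scalar} equals $(\fq,\fq)+2t(a^2-\delta b^2)$. Theorem~\ref{thm:scalar} therefore gives:

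\begin{proposition}\label{prop:one}
Locally, $f$ is an $\Omega$-surface with a linear conserved quantity satisfying $p(0)=\fq$ if and only if $a^2-\delta b^2$ is a constant $c$, for some curvature line coordinates and some $\delta=\pm1$. In that case $(p(t),p(t))=(\fq,\fq)+2ct$.
\end{proposition}

Consider a surface in $\R^3$ with first fundamental form $E\,du^2+G\,dv^2$ and principal curvatures $\kappa_1\ne\kappa_2$. Let $\fp$ be the point sphere complex and $\fq_\infty$ the null space form vector. The Legendre lift is spanned by the point sphere map $\mathfrak f\perp\fp$ and the tangent plane congruence $\mathfrak t\perp\fq_\infty$, where $(\mathfrak f,\fq_\infty)=(\mathfrak t,\fp)=-1$. By Rodrigues' equations we may take
\[\sigma_1=\frac{\mathfrak t+\kappa_1\mathfrak f}{(\kappa_1-\kappa_2)\sqrt G},\qquad\sigma_2=\frac{\mathfrak t+\kappa_2\mathfrak f}{(\kappa_1-\kappa_2)\sqrt E}.\]
For $\fq=\fp$ and $\fq=\fq_\infty$ the condition $a^2-\delta b^2=c$ becomes, respectively,
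\begin{align}
E-\delta G&=c\,EG(\kappa_1-\kappa_2)^2,\label{eq:cal}\\
\kappa_1^2E-\delta\kappa_2^2G&=c\,EG(\kappa_1-\kappa_2)^2.\label{eq:Lcal}
\end{align}
For $c=0$ these equations define isothermic and $L$-isothermic surfaces. For $c\ne0$, \eqref{eq:cal} is Calapso's equation for Guichard surfaces~\cite{Ca}. These are the three cases of~\cite{BHPR}.

\subsection{$L$-Guichard surfaces}
A surface in $\R^3$ is \emph{$L$-Guichard} if its Legendre lift is an $\Omega$-surface with a linear conserved quantity such that $p(0)=\fq_\infty$ and $(p(t),p(t))\not\equiv0$.

We say that an orthogonal net on a Riemannian surface consists of \emph{geodesic conics} if it has coordinates $(u,v)$ in which the functions $v\pm\sqrt{-\delta}\,u$ have gradients of constant non-zero square length, for $\delta=1$ or $\delta=-1$. Up to a constant factor these functions are the distances from two real or complex curves, and the net is formed by the level curves of their sum and difference. For $\delta=-1$ these are Weingarten's geodesic ellipses and hyperbolas, see~\cite{E}. We identify the space of oriented spheres in $\R^3$ with Minkowski space $\R^{3,1}\cong\{z\in\mathcal L:(z,\fq_\infty)=-1\}$.

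\begin{theorem}\label{thm:LG}
For a surface in $\R^3$ without umbilic or parabolic points, the following are locally equivalent:
\begin{enumerate}
\item it is $L$-Guichard;
\item it satisfies~\eqref{eq:Lcal} in some curvature line coordinates, with $\delta=\pm1$ and a constant $c\ne0$;
\item its curvature lines are geodesic conics of the Laguerre metric $(\kappa_1^{-1}-\kappa_2^{-1})^2I\!I\!I$;
\item its Legendre lift is $\langle z,\fn\rangle$, where $z$ is a spacelike surface in $\R^{3,1}$ and $\fn$ is a parallel null normal field of $z$ whose shape operator has constant non-zero determinant.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:one} shows that (1) and (2) are equivalent. The Laguerre metric equals $b^{-2}du^2+a^{-2}dv^2$, so the gradients of $v\pm\sqrt{-\delta}\,u$ have square length $a^2-\delta b^2$. Hence (2) and (3) are equivalent.

Assume (2), and put $z=-(a\sigma_1-\delta b\sigma_2)/c$ and $\fn=b\sigma_1-a\sigma_2$. These span $f$, with $(z,\fq_\infty)=-1$ and $(\fn,\fq_\infty)=0$. The vectors $w_1=\beta\sigma_1-\delta e_2$ and $w_2=e_1-\delta\gamma\sigma_2$ are orthonormal, and~\eqref{eq:frame} and~\eqref{eq:lead} give
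\[-c\,dz=b\,w_1\,du+a\,w_2\,dv,\qquad d\fn=\delta a\,w_1\,du+b\,w_2\,dv.\]
So $z$ is a spacelike immersion and $\fn$ is a parallel normal field whose shape operator has determinant $\delta c^2$. This is (4).

Assume (4), so that $d\fn=-dz\circ S$ with $\det S=K\ne0$ constant. The eigenvalues $\lambda_1,\lambda_2$ of $S$ are distinct because $f$ is umbilic-free. As for linear Weingarten surfaces in~\cite[\S6.1]{BHPR}, the form
\[\eta':=K\,z\wedge dz-\fn\wedge d\fn\in\Omega^1(f\wedge f^\perp)\]
is closed, since $\fn_u\wedge\fn_v=K\,z_u\wedge z_v$. Its quadratic differential $(d\fn,d\fn)-K(dz,dz)$ has the non-zero eigenvalues $\lambda_i^2-\lambda_1\lambda_2$, so $f$ is an $\Omega$-surface. As $\eta'\fq_\infty=-K\,dz$ and $\eta'z=0$, the polynomial $\fq_\infty+tKz$ is parallel for $d+t\eta'$. Its norm is $-2Kt$. The passage to the middle pencil is a gauge transformation $\exp(t\tau)$ with $\tau\in\Gamma(\wedge^2f)$, see~\cite[\S2.4]{BHPR}. It turns this quantity into $\fq_\infty+t(Kz+\tau\fq_\infty)$, which proves (1).
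\end{proof}

\begin{remark}
If $K>0$, then the parallel surfaces $z\pm K^{-1/2}\fn$ have constant mean curvature with respect to $\fn$, as in Bonnet's theorem. Such surfaces are said in~\cite{WWZ} to have constant normalized null curvature.
\end{remark}

\section{Existence of special $\Omega$-surfaces}
We shall now prove the converse of Proposition~\ref{prop:module} by reducing it to an ordinary differential equation along the line $v=2u$. We call this line the \emph{diagonal} and parametrise it by $r=u$. The slope is chosen to make it non-characteristic for both signs of $\delta$. In this section a frame at the origin is fixed.

\subsection{The Cauchy problem}
The \emph{Cauchy data} of an $\Omega$-surface are the restrictions to the diagonal of
\[\beta,\quad\gamma,\quad A,\quad B,\quad\mu:=\gamma_u,\quad\nu:=C-2D.\]

\begin{lemma}\label{lem:CK}
Any six analytic germs are the Cauchy data of a unique analytic germ of an $\Omega$-surface with given $\delta$. For data that are holomorphic and uniformly bounded on a fixed disc, the frames are holomorphic on a fixed polydisc and depend Lipschitz continuously on the data in the supremum norms.
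\end{lemma}
\begin{proof}
By~\eqref{eq:GC} and~\eqref{eq:curv} the equations to be solved are
\begin{gather*}
\beta_v=\delta\mu,\quad\gamma_u=\mu,\quad A_u=-2\delta\mu\gamma-\beta\gamma_v,\quad B_v=-2\mu\beta-\gamma\beta_u,\\
\mu_{uu}+\delta\mu_{vv}+(A\beta)_v+(B\gamma)_u+(\delta A+B)\mu=0.
\end{gather*}
In the coordinates $r=u$, $w=v-2u$ we have $\partial_u=\partial_r-2\partial_w$ and $\partial_v=\partial_w$. So the equations can be solved in turn for $\beta_w,\gamma_w,A_w,B_w$ and $(4+\delta)\mu_{ww}$, with polynomial right-hand sides. Since
\[\nu=(4+\delta)\mu_w-2\mu_r+A\beta-2B\gamma,\]
prescribing $\nu$ amounts to prescribing $\mu_w$. The Cauchy--Kovalevskaya theorem now applies, and~\eqref{eq:frame} gives the frame. For bounded data the method of majorants provides a common polydisc and a common bound. The solution depends holomorphically on the data, so Cauchy's estimate gives the Lipschitz property.
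\end{proof}

The key observation is that being special can be tested on the diagonal.

\begin{lemma}\label{lem:spread}
Let $f$ be an $\Omega$-surface on $\{|u|<\rho,\ |v|<2\rho\}$. A polynomial $p(t)$ that is defined and $\nabla^t$-parallel along the diagonal extends to a polynomial conserved quantity of the same degree.
\end{lemma}
\begin{proof}
By flatness, $p(t)$ extends to a family of parallel sections depending smoothly on $t$. The system~\eqref{eq:dirac} does not involve $t$, so each $\partial_t^n\psi$ solves it. Integrating its first equation horizontally and its second vertically from the diagonal gives a Volterra system. Hence a solution that vanishes on the diagonal vanishes everywhere. Thus $\psi$ is polynomial in $t$, of the same degree as on the diagonal, and~\eqref{eq:jet} and~\eqref{eq:p} complete the proof.
\end{proof}

\subsection{Reduction to ordinary differential equations}
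Let a prime denote $\partial_u+2\partial_v$, and put
\[\omega:=(x-\delta\gamma b,\ y-\delta\beta a)^T,\qquad\chi:=(X,Y)^T.\]
Suppose that $t^{1-d}(\psi,\omega,\chi)=\sum_{j\ge0}(\psi_j,\omega_j,\chi_j)t^{-j}$. Combining the equations of Lemma~\ref{lem:par}, we find that $p$ is parallel along the diagonal if and only if $\omega_0=0$ and, for all $j\ge0$,
\begin{equation}\label{eq:ode}
\begin{aligned}
\psi_j'&=\Lambda\omega_j+M_1\psi_j,\\
\omega_j'&=\Lambda\chi_j+M_2\omega_j-U\psi_j,\\
\chi_j'&=\Theta\omega_{j+1}+M_3\chi_j+M_4\omega_j+M_5\psi_j.
\end{aligned}
\end{equation}
Here $\Lambda=\diag(2,1)$, $\Theta=\diag(4,-2\delta)$ and
\begin{gather*}
U=\mat{2A+2\delta\gamma^2}{\delta(\gamma'-\mu)}{\delta\beta'-2\mu}{B+\delta\beta^2},\qquad M_0=\delta\mat0\gamma\beta0,\\
M_1=(\beta+2\delta\gamma)\mat01\delta0,\quad M_2=-\delta\mat0\gamma{2\beta}0,\quad M_3=-\mat0{2\gamma}\beta0,\\
M_4=\mat{\beta\gamma-2A}{2\mu}{\delta\mu}{2\beta\gamma-B},\qquad M_5=M_4M_0+\mat0\nu{-\nu}0.
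\end{gather*}
For a quantity of degree $d$ the coefficients with $j\ge d$ vanish. We call the values of the others at the origin its \emph{initial values}. When there are two quantities we write them side by side, so that $\psi_j,\omega_j,\chi_j$ are $2\times2$ matrices.

\begin{proposition}\label{prop:free}
Fix $\delta$, and fix degrees and initial values for $k$ quantities, with $\omega_0=0$. The analytic germs of $\Omega$-surfaces that have conserved quantities with these degrees and initial values correspond bijectively to
\begin{enumerate}
\item the numbers $\beta(0),\gamma(0)$ and the germs $\mu,\nu$, if $k=2$ and $\psi_0(0)$ is invertible;
\item the number $\beta(0)$ and the germs $\mu,\nu,\gamma,B$, if $k=1$ and $a_0(0)\ne0$;
\item the number $\gamma(0)$ and the germs $\mu,\nu,\beta,A$, if $k=1$ and $b_0(0)\ne0$.
\end{enumerate}
In each case the Taylor coefficients of all six Cauchy data lie in a finitely generated extension of the subfield of $\R$ generated by the Taylor coefficients of the free germs.
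\end{proposition}
\begin{proof}
Since $\omega_0=0$, the middle equation of~\eqref{eq:ode} for $j=0$ reads $U\psi_0=\Lambda\chi_0$. In case (1) we solve this for $U$, and thus for $A,\beta',B,\gamma'$. In case (2) we solve it for the first column of $U$, and thus for $A,\beta'$. In case (3) we solve it for the second column, and thus for $B,\gamma'$. Together with the other equations of~\eqref{eq:ode}, this gives an explicit first order system for the finitely many remaining coefficients and for whichever of $\beta,\gamma$ is not free. Its right-hand side is rational over $\mathbb Q$ in the unknowns, the free germs and their derivatives, and is regular at the initial point. So it has a unique analytic solution, whose Taylor coefficients are rational in the initial values and the Taylor coefficients of the free germs. Lemmas~\ref{lem:CK} and~\ref{lem:spread} now supply the surface and its conserved quantities.
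\end{proof}

\subsection{Prescribing the Gram matrix}
The Gram matrix has constant coefficients, so it can be computed at the origin. Since $(x,y)^T=\omega+M_0\psi$, equation~\eqref{eq:norm} gives
\begin{equation}\label{eq:gram}
g=\omega^T\omega-\psi^TV-V^T\psi+2t\,\psi^T\Delta\psi,
\end{equation}
where $V:=\chi-M_0^T\omega-\frac12M_0^TM_0\psi$. Once $\beta(0)$ and $\gamma(0)$ are fixed, we may prescribe $V$ in place of $\chi$. Put $n_i:=d_i-1$.

\begin{lemma}\label{lem:alg}
Consider an admissible datum of rank $k\ge1$ with $g_\infty=2\psi_0^T\Delta\psi_0$, where $\psi_0$ is a real $2\times k$ matrix that has no zero entry if $k=1$. Then~\eqref{eq:gram} has a solution in $2\times k$ matrices $\psi,\omega,V$ over $\R[t]$ such that
\begin{enumerate}
\item their $i$-th columns have degrees at most $n_i$, $n_i-1$ and $n_i$, respectively, and the coefficients of $t^{n_i}$ in the columns of $\psi$ form $\psi_0$;
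\item $\psi(t)$ and $\omega(t)$ have no common non-zero kernel vector for any $t\in\mathbb C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=1$. Take $\omega=0$ and coprime $a,b$ of degree $n_1$ with the given leading coefficients. The map $(V_1,V_2)\mapsto aV_1+bV_2$ sends pairs of polynomials of degree at most $n_1$ to polynomials of degree at most $2n_1$. Its kernel has dimension one, so it is onto. Since $2t(a^2-\delta b^2)-g$ has degree at most $2n_1$, we can solve~\eqref{eq:gram} for $V$.

Let $k=2$, so that $\psi_0$ is invertible. We construct the three matrices in turn.

\emph{The matrix $\psi$.} Choose monic $h_i\in\R[t]$ of degree $2\lfloor n_i/2\rfloor$ such that the roots of $(t^2+1)h_1h_2$ are simple and non-real. Put $\psi=\psi_0R\,\diag(h_1,h_2)$, where
\[R=\mat1001,\qquad\mat t1{-1}t\qquad\text{or}\qquad\mat{t-t_1}0c1,\]
according as neither, both or exactly one of the $n_i$ is odd. In the last case we number the columns so that $n_1$ is odd, and choose $t_1$ and $c$ as follows. The matrix $g_\infty$ has a positive eigenvalue, and hence so does $g(t_1)$ for large real $t_1$. Pick $\xi_1\in\R^2$ with non-zero first entry and $\xi_1^Tg(t_1)\xi_1>0$, and then $c$ with $\psi(t_1)\xi_1=0$.

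In all cases $\det\psi$ has $n_1+n_2$ simple roots $t_l$. The residue of $\psi^{-1}$ at $t_l$ has the form $\xi_l\lambda_l^T\ne0$, where $\xi_l$ spans $\ker\psi(t_l)$ and $\lambda_l^T\psi(t_l)=0$. We choose the $\xi_l$ compatibly with complex conjugation. By construction $\xi_l^Tg(t_l)\xi_l>0$ if $t_l$ is real.

\emph{The matrix $\omega$.} We can therefore choose non-zero $\zeta_l\in\mathbb C^2$, compatibly with conjugation, such that $\zeta_l^T\zeta_l=\xi_l^Tg(t_l)\xi_l$. The complex rows $\varrho$ whose $i$-th entry is a polynomial of degree less than $n_i$ form a space of dimension $n_1+n_2$. On this space the map $\varrho\mapsto(\varrho(t_l)\xi_l)_l$ is injective, because for $\varrho$ in its kernel $\varrho\psi^{-1}$ has no poles and vanishes at infinity. Hence there is a unique $\omega$ of the required degrees with $\omega(t_l)\xi_l=\zeta_l$ for all $l$. It is real by uniqueness, and (2) holds.

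\emph{The matrix $V$.} The symmetric rational matrix
\[H:=(\psi^{-1})^T(\omega^T\omega-g)\psi^{-1}+2t\Delta\]
is bounded at infinity, since $g_\infty=2\psi_0^T\Delta\psi_0$. The choice of $\zeta_l$ removes its double pole at $t_l$. Each term of the residue has $\lambda_l$ as a left factor or $\lambda_l^T$ as a right factor, so the residue equals $c_l\lambda_l^T+\lambda_lc_l^T$ for some $c_l\in\mathbb C^2$. Thus $H=S+S^T$, where
\[S:=\tfrac12H(\infty)+\sum_l\frac{c_l\lambda_l^T}{t-t_l}.\]
As $\lambda_l^T\psi(t_l)=0$, the matrix $V:=S\psi$ is polynomial. It has the required degrees and solves~\eqref{eq:gram}, and so does its real part.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A rank, degrees and a Gram matrix belong to a reduced basis of the module of all polynomial conserved quantities of some $\Omega$-surface if and only if they form an admissible datum. The surface can be chosen real analytic and nowhere a channel surface.
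\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{prop:module}. In each of the following constructions we take $\beta(0)=\gamma(0)=1$, so that $\beta\gamma\ne0$ near the origin.

Let $k=2$. Replacing $(t,\eta)$ by $(-t,-\eta)$ if necessary, we may assume that $g_\infty$ is not negative definite. Then $g_\infty=2\psi_0^T\Delta\psi_0$ for suitable $\delta$ and $\psi_0$. Lemma~\ref{lem:alg} and Proposition~\ref{prop:free}(1), with any $\mu$ and $\nu$, give a surface with conserved quantities $p^1,p^2$ of degrees $d_1,d_2$ and Gram matrix $g$. Since $\cP$ has rank at most 2, any $p\in\cP$ equals $h_1p^1+h_2p^2$ with $h_i\in\R(t)$. By Lemma~\ref{lem:alg}(2), the values of $p^1(t)$ and $p^2(t)$ at the origin are independent for every complex $t$. So the $h_i$ have no poles, and $p^1,p^2$ is a reduced basis.

Let $k=1$. Take $\delta=1$ and non-zero $a_0,b_0$ with $g_\infty=2(a_0^2-b_0^2)$. Apply Lemma~\ref{lem:alg} and Proposition~\ref{prop:free}(2) with $\mu=\nu=0$, $\gamma=1$, and a germ $B$ whose Taylor coefficients are bounded and algebraically independent over $\mathbb Q$. If the resulting surface had rank 2, then Proposition~\ref{prop:free}(1), applied to a reduced basis, would place all these coefficients in a finitely generated field. This is impossible, so the rank is 1. The constructed quantity generates $\cP$ by Lemma~\ref{lem:alg}(2), as before.

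Let $k=0$. Apply Lemma~\ref{lem:CK} with $\mu=\nu=0$, $\beta=\gamma=1$, and germs $A,B$ whose Taylor coefficients are jointly algebraically independent. Suppose that there is a non-zero conserved quantity. By Proposition~\ref{prop:free}(2) or (3), the Taylor coefficients of one of $A,B$ then lie in a finitely generated extension of the field generated by those of the other. This is again impossible.
\end{proof}

\begin{corollary}
For every $d\ge2$ there are special $\Omega$-surfaces of type $d$ that no sequence of Calapso and umbilic-free Darboux transformations relates to a surface of lower type.
\end{corollary}
\begin{proof}
Take a surface of rank 1 and degree $d$ whose norm $g$ has $2d-1$ simple roots. By Section~\ref{sec:trafo}, every surface in such a sequence has rank 1, and the norm of its generator has $2d-1$ roots of odd multiplicity. The generator therefore has degree at least $d$.
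\end{proof}

\section{Approximation by special $\Omega$-surfaces}
In~\cite{BS2} it is shown that isothermic surfaces always have conserved quantities that are formal series in $1/t$. We shall construct such series along the diagonal of an $\Omega$-surface, truncate them, and use Proposition~\ref{prop:free} to correct the error.

\begin{theorem}\label{thm:dense}
Let $f$ be an $\Omega$-surface that is real analytic in $(u,v)$. There is a neighbourhood of the origin on which, for all large $d$, there are $\Omega$-surfaces $f_d$ of rank 2 and degrees at most $d$ whose frames differ from that of $f$ by $O(2^{-d})$ in every $C^n$-norm. They have the same curvature lines and quadratic differential as $f$.

Given a non-zero conserved quantity $p$ of $f$, one can arrange that every $f_d$ has a conserved quantity with the same degree, constant term and norm as $p$.
\end{theorem}
\begin{proof}
Choose $\rho>0$ so that the Cauchy data of $f$ are holomorphic near the disc $|r|\le2\rho$. We use maximum norms, and all constants below are independent of $d$.

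\emph{A formal solution.} Consider~\eqref{eq:ode} for $2\times2$ matrices and all $j\ge0$, starting from $\omega_0=0$. Given $\omega_j$ and $\psi_j(0)$, the three equations determine $\psi_j$, $\chi_j$ and $\omega_{j+1}$ in turn. Choose real matrices $\psi_j(0)$, all but finitely many zero, with $\psi_0(0)$ invertible. If $p$ is given, take their first columns from $p$. The first column of the solution is then that of $p$. Since $M_1$ is trace-free, $\det\psi_0$ is constant.

For $0\le i\le2d$, let $\mathbb D_i$ be the disc of radius $2\rho-i\rho/(2d)$, and put
\[N_j:=1+\sup_{\mathbb D_{2j}}(|\psi_j|+|\omega_j|).\]
For $j<d$, Cauchy's estimate and the last two equations of~\eqref{eq:ode} give $|\chi_j|\le c_1d\,N_j$ on $\mathbb D_{2j+1}$ and $|\omega_{j+1}|\le c_1d^2N_j$ on $\mathbb D_{2j+2}$. Integrating the first equation then gives $N_{j+1}\le c_2d^2N_j$.

Now assign weights as follows:
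\[\begin{array}{c|cccccc}
&\beta,\gamma&\mu,A,B&\nu&\psi_j&\omega_j&\chi_j\\\hline
\text{weight}&1&2&3&2j&2j+1&2j+2
\end{array}\]
The estimates yield a constant $c$ with the following property. Among the Cauchy data, the coefficients with $j<d$, and $\omega_d$, each quantity of weight $w>0$ is bounded by $(cd)^w$ on $|r|\le\rho$.

\emph{Truncation.} Write the system of Proposition~\ref{prop:free}(1) for degrees $(d,d)$ as
\[Z'=F_d(Z,\mu,\nu),\qquad Z=(\beta,\gamma,\psi_j,\omega_j,\chi_j)_{j<d},\]
with $\omega_0$ omitted. The data of $f$ and the formal solution give a function $Z^*$ that satisfies this system, except for the extra term $\Theta\omega_d$ in the equation for $\chi_{d-1}$. Let $Z$ be the exact solution with the same $\mu,\nu$ and with $Z(0)=Z^*(0)$.

The system is weighted homogeneous if differentiation raises weights by one. It is therefore unchanged if we put $\lambda:=3cd$, divide each quantity of weight $w$ by $\lambda^w$, and use $\lambda r$ as the independent variable. After this rescaling $Z^*,\mu,\nu$ are bounded independently of $d$, and the extra term is at most $4\cdot3^{-2d-1}\le2\cdot9^{-d}$.

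Each component of $F_d$ is one of finitely many rational functions, independent of $d$, evaluated on $\mu$, $\nu$ and boundedly many components of $Z$. The only denominator is $\det\psi_0$. Hence there are $\varepsilon,L>0$ such that $F_d$ is holomorphic and $L$-Lipschitz on the $\varepsilon$-ball about each rescaled value of $Z^*$. By Gronwall's inequality along rays, the rescaled functions satisfy
\[|Z-Z^*|\le2L^{-1}9^{-d}e^{L\lambda|r|},\]
and $Z$ exists on any disc in $|r|\le\rho$ about the origin on which this bound is less than $\varepsilon$. For $|r|\le\rho':=\min(\rho,1/(3cL))$ the bound is at most $2L^{-1}3^{-d}$. So for large $d$ the solution $Z$ exists on the fixed disc $|r|\le\rho'$.

\emph{The surfaces.} Through $U=\Lambda\chi_0\psi_0^{-1}$, the rescaled $A$ and $B$ are Lipschitz functions of the rescaled $Z$. Undoing the scaling, we see that the Cauchy data defined by $Z$ differ from those of $f$ by $O(d^23^{-d})=O(2^{-d})$ on $|r|\le\rho'$. They are real for real $r$. Lemma~\ref{lem:CK} and Cauchy's estimate give surfaces $f_d$ on a fixed rectangle with the stated convergence. By Lemma~\ref{lem:spread}, each $f_d$ has two conserved quantities of degree $d$ with independent leading coefficients. So it has rank 2 and degrees at most $d$.

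Finally, suppose that $p$ is given. The first columns of the coefficients of $Z$ with $j\ge\deg p$ vanish at the origin, and by~\eqref{eq:ode} they satisfy a homogeneous linear system among themselves. Hence they vanish identically. The first column therefore defines a conserved quantity of $f_d$ of degree $\deg p$ that agrees with $p$ at the origin, and so has the same constant term and norm.
\end{proof}

\begin{corollary}
Every real analytic umbilic-free isothermic surface in $S^3$ is locally a $C^\infty$-limit of special isothermic surfaces in the sense of~\cite{BS}.
\end{corollary}
\begin{proof}
By~\cite[\S5.1]{BHPR}, the isothermic surfaces in $\langle\fp\rangle^\perp$ are the $\Omega$-surfaces with a linear conserved quantity of constant norm and constant term $\fp$. The gauge transformation to the pencil of the isothermic surface is polynomial in $t$, and $\fp$ is parallel for that pencil. Apply Theorem~\ref{thm:dense} with this quantity. Each $f_d$ is then isothermic. Since $f_d$ has rank 2, one of its conserved quantities has, in the isothermic gauge, a non-zero component in $\langle\fp\rangle^\perp$. That component is a polynomial conserved quantity in the sense of~\cite{BS}.
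\end{proof}

\subsection{Further work}
The proof of Theorem~\ref{thm:dense} uses analyticity in an essential way, and we do not know whether every smooth $\Omega$-surface is locally a limit of special ones. We have also not considered umbilics, or asked which admissible data are realised by closed surfaces.

\end{document}
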